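\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\bbP}{{\mathbb P}}
\newcommand{\bbE}{{\mathbb E}}
\newcommand{\bbN}{{\mathbb N}}
\newcommand{\caF}{{\mathcal F}}
\newcommand{\e}{{\rm e}}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Random permutations with arbitrary cycle weights]{Cycle structure of random permutations\\ with arbitrary cycle weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the typical cycle lengths and the number of cycles of weighted random permutations without assuming that the weights are regular. Both follow a Boltzmann law, for all weights, as long as typical cycles have length $o(\sqrt n)$. This range is optimal, and we find how far it extends when the size of the weights is restricted. For polynomially bounded weights we obtain the optimal lower bounds under which finite cycles are Poisson, the Boltzmann law holds, and the saddle point formula is valid.
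\end{abstract}

\maketitle

\noindent{\footnotesize {\it 2020 Math.\ Subj.\ Class.:} 60C05.}

\tableofcontents

\section{Introduction}

Random permutations with cycle weights are a basic model of a system that splits into clusters. They generalize the Ewens distribution of population genetics, and they occur in the study of the Bose gas and of coagulation--fragmentation processes. Write $R_j(\pi)$ for the number of $j$-cycles of a permutation $\pi$ of $n$ elements. Given parameters $\theta_j\geq0$, the model is
\begin{equation}
\bbP_n(\pi)=\frac1{n!\,h_n}\prod_{j\geq1}\theta_j^{R_j(\pi)},
\end{equation}
where the normalization $h_n$ is assumed to be positive, and $h_0=1$.

The dependence on the parameters was mapped out by Betz, Ueltschi and Velenik \cite{BUV} and by Ercolani and Ueltschi \cite{EU}. For algebraic and sub-exponential growth, the theorems of \cite{EU} concern two explicit generating functions, which mimic $\theta_j=j^\gamma$ and $\theta_j=\e^{j^\gamma}$. Central limit theorems and limit shapes for such parameters can be found in \cite{EG,MNZ,CZ}. Logarithmic parameters are treated in \cite{RZ}, and truncated Ewens parameters in \cite{BSZ}. The most general results for diverging parameters that we know of are the following. Dereich and M\"orters \cite{DM} prove a local limit theorem for the typical cycle under regular variation. For irregular parameters with $cj^a\leq\theta_j\leq Cj^b$, the saddle point formula for $h_n$ and the moments of the number of cycles are known provided that $a>2b/3$; see Freiman and Granovsky \cite{FG}, Granovsky and Stark \cite{GS}, and Panagiotou and Ramzews \cite{PR}. Bell and Burris \cite{BB} show that $\theta_{j-1}/\theta_j\to1$ implies $h_{n-1}/h_n\to1$.

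We study the same random variables as \cite{EU}:
\begin{itemize}
\item the length $L_1$ of the cycle through the index 1, for which $\bbP_n(L_1=j)=\bbE_n(jR_j)/n$;
\item the total number of cycles $K=\sum_jR_j$;
\item the numbers $R_1,R_2,\dots$ of cycles of fixed lengths.
\end{itemize}
Irregular parameters need not produce scaling limits, so we compare with an explicit law that depends on $n$. Given an integer cutoff $M\leq n$, define $r>0$ by
\begin{equation}\label{saddle}
\sum_{j\leq M}\theta_jr^j=n,\qquad\text{and set}\qquad w_j=\theta_jr^j\,1_{j\leq M},\quad\lambda_j=\frac{w_j}j,\quad\Lambda=\sum_j\lambda_j.
\end{equation}
We say that the \emph{Boltzmann law} holds with cutoff $M=M_n$ if, as $n\to\infty$,
\begin{equation}\label{boltzmann}
\sup_{S\subset\bbN}\ \bbE_n\Bigl|\frac1n\sum_{j\in S}(jR_j-w_j)\Bigr|\to0\qquad\text{and}\qquad\frac K\Lambda\Rightarrow1.
\end{equation}
In particular, the total variation distance between the law of $L_1$ and $(w_j/n)$ then tends to 0.

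One would like the Boltzmann law to hold whenever $L_1=o(n)$. This is false, and our main result determines the range in which it is true. Let
\begin{equation}
\Omega_M=\min_{s\in\mathbb R}\ \max_{j\leq M}|\log\theta_j-sj|,
\end{equation}
with $\Omega_M=\infty$ if one of $\theta_1,\dots,\theta_M$ vanishes. Theorem \ref{thm main} states that the Boltzmann law holds as soon as $\bbP_n(L_1\leq M)\to1$ and
\begin{equation}\label{range}
M\,\min\{M,\,1+\Omega_M\}=o(n).
\end{equation}
Thus nothing is required of the parameters when $M=o(\sqrt n)$. Theorem \ref{thm peaks} shows that $o(n)$ cannot be replaced by $O(n)$, even if $\log\theta_j$ is required to grow arbitrarily slowly. Condition \eqref{range} is optimal in this sense; it is not necessary for each individual sequence.

The heuristics are as follows. There are at least about $n/M$ cycles, so that changing their proportions costs an entropy of order $n/M$ or more. This competes with the cost of making the lengths add up to exactly $n$. The sum can be adjusted by exchanging $O(M)$ cycles, thanks to the pigeonhole principle. It can also be adjusted by inserting one cycle of the right length, which costs about $\Omega_M$. Entropy wins if one of these repairs is cheaper than $n/M$.

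\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lcccc}
Parameters & Typical cycles & Number of cycles & Finite cycles & Section\\ \hline
arbitrary, $L_1\leq M$ with \eqref{range} & Boltzmann & $K/\Lambda\Rightarrow1$ & & \ref{sec arbitrary}, \ref{sec peaks}\\ \hline
$1\ll\theta_j\leq Cj^b$ & & & Poisson & \ref{sec algebraic}\\ \hline
$(\log j)^{3/2}\ll\theta_j\leq Cj^b$ & Boltzmann & $K/\Lambda\Rightarrow1$ & Poisson & \ref{sec algebraic}\\ \hline
$(\log j)^{2}\ll\theta_j\leq Cj^b$ & Boltzmann & Gaussian & Poisson & \ref{sec algebraic}\\ \hline
$\log\theta_j\approx j^\gamma$, $0<\gamma<1$ & $L_1/J\Rightarrow1$ & Gaussian, mean $\approx n/J$ & Poisson & \ref{sec stretched}\\ \hline
$\log\theta_j\approx-j^\gamma$, $\gamma>1$ & $L_1/J\Rightarrow1$ & Gaussian, mean $\approx n/J$ & $\bbE_n(R_j)\approx\lambda_j$ & \ref{sec stretched}
\end{tabular}
\medskip
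\caption{Summary of the results, with $J=(\log n/|1-\gamma|)^{1/\gamma}$. We write $a\approx b$ if $a/b\to1$, $a\ll b$ if $a/b\to0$, and $a\asymp b$ if $a/b$ and $b/a$ are bounded. The arrow $\Rightarrow$ stands for weak convergence.}
\label{table}
\end{table}

Table \ref{table} also lists our results under assumptions on the parameters alone. For polynomially bounded parameters the restriction $a>2b/3$ disappears. It is replaced by the lower bounds $1$, $(\log j)^{3/2}$ and $(\log j)^2$, which are optimal for the Poisson limit, the Boltzmann law and the saddle point formula respectively. The regimes with macroscopic cycles, for which we refer to \cite{BUV,EU}, are not considered here.

\section{Generalities}

The letters $c,C$ denote positive constants that may change from line to line. They are absolute in this section and in Sections \ref{sec arbitrary} and \ref{sec local}.

\subsection{Conditioned Poisson variables}

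Consider any nonzero, finitely supported sequence $\lambda_j\geq0$. Under $P$, let the $Z_j$ be independent Poisson variables with means $\lambda_j$. Put $w_j=j\lambda_j$, $\Lambda=\sum\lambda_j$ and
\[
T=\sum_jjZ_j,\qquad\mu=E(T)=\sum_jw_j,\qquad\sigma^2={\rm Var}(T)=\sum_jjw_j,\qquad W=\max_jw_j.
\]
Suppose that $\lambda_j=\theta_jr^j/j$ for all $j\leq n$, with any $r>0$. It is classical \cite{AT} that $(R_j)$ then has the law of $(Z_j)$ conditioned on $T=n$, and that
\begin{equation}\label{h}
P(T=x)=h_x\,r^x\,\e^{-\Lambda}\qquad(0\leq x\leq n).
\end{equation}
We also recall \cite[Corollary 2.2]{EU}: for fixed parameters, $h_{n-1}/h_n\to1$ implies that $R_1,R_2,\dots$ converge weakly to independent Poisson variables with means $\theta_j/j$.

For a real sequence $f$, let $P^f$ be the measure with means $\lambda_j\e^{f_j}$. Then
\begin{equation}\label{tilt}
E\bigl(\e^{\sum f_jZ_j};\,T=x\bigr)=P^f(T=x)\,\exp\sum_j\lambda_j(\e^{f_j}-1).
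\end{equation}
When $f_j=vj$ we write $P^v$, and \eqref{tilt} becomes
\begin{equation}\label{tilt v}
P(T=x)=P^v(T=x)\,\exp\Bigl\{-v(x-\mu)+\sum_j\lambda_j(\e^{vj}-1-vj)\Bigr\}.
\end{equation}

\begin{proposition}\label{prop basic}\hfill
\begin{itemize}
\item[(a)] For $x\geq1$ we have $xP(T=x)=\sum_jw_jP(T=x-j)\leq W$.
\item[(b)] If $\mu\leq n$ and $\lambda_j=0$ for $j>n$, then $\sum_jw_jP(\mu-j\leq T<\mu)\geq\sigma^2/4n$.
\item[(c)] If $v\geq0$, then $P(T=x)\geq\e^{-(x-\mu)^2/2\sigma^2}P^v(T=x)$.
\item[(d)] Let $w_j',\mu',\Lambda'$ correspond to the means $\lambda_j\e^{-vj}$, where $v\geq0$. Then $\sum_j|w_j-w_j'|=\mu-\mu'$ and $\mu'/\mu\leq\Lambda'/\Lambda\leq1$.
\end{itemize}
\end{proposition}

\begin{proof}
Poisson variables satisfy $E(Tg(T))=\sum_jw_jE(g(T+j))$ for bounded $g$. The choice $g=1_{\{x\}}$ gives (a). The choice $g=1_{[\mu,\infty)}$ shows that the sum in (b) equals $\frac12E|T-\mu|$. We have $E(T-\mu)^4=3\sigma^4+\sum j^4\lambda_j\leq4n^2\sigma^2$, so H\"older's inequality gives
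\[
E|T-\mu|\geq\sigma^3\bigl(E(T-\mu)^4\bigr)^{-1/2}\geq\sigma^2/2n.
\]
For (c), the sum in \eqref{tilt v} is at least $v^2\sigma^2/2$, and we complete the square. For (d), note that $w_j'\leq w_j$. Moreover $\mu'/\Lambda'$ is nonincreasing in $v$, since its derivative is minus a variance.
\end{proof}

\subsection{The cost of conditioning}

It is a standard idea to transfer estimates from $P$ to $\bbP_n$ by means of a lower bound on $P(T=n)$, see \cite[Section 10]{AT}. We use it in the following form.

\begin{lemma}\label{lem transfer}
Define $\lambda_j$ by \eqref{saddle} with cutoff $n$. Suppose that $D\geq1$ and that $P^f(T=n)\leq\e^DP(T=n)$ whenever $\sup|f_j|\leq1$. Then, for all $M$ and all $S\subset\{1,\dots,M\}$,
\begin{equation}\label{deviations}
\bbE_n\Bigl|\sum_{j\in S}(jR_j-w_j)\Bigr|\leq C\bigl(\sqrt{nMD}+MD\bigr),\qquad\bbE_n|K-\Lambda|\leq C\bigl(\sqrt{\Lambda D}+D\bigr).
\end{equation}
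\end{lemma}

\begin{proof}
Let $|f_j|\leq1$, $Y=\sum f_j(R_j-\lambda_j)$ and $q=\sum f_j^2\lambda_j$. By \eqref{tilt}, $\bbE_n(\e^{\pm sY})\leq\e^{D+s^2q}$ for $0<s\leq1$. Jensen's inequality gives $\bbE_n|Y|\leq2D/s+sq$. With $s=\min\{1,\sqrt{D/q}\}$ this is at most $3(\sqrt{qD}+D)$. Now take $f_j=\frac jM1_{j\in S}$, for which $q\leq n/M$, and $f_j=1$, for which $q=\Lambda$.
\end{proof}

\section{Arbitrary parameters}\label{sec arbitrary}

In this section the parameters may vanish and they may depend on $n$. Here is our main result.

\begin{theorem}\label{thm main}
Assume that $\bbP_n(L_1\leq M)\to1$, where $M\min\{M,1+\Omega_M\}=o(n)$. Then the Boltzmann law holds with cutoff $M$.
\end{theorem}

It rests on two estimates for finite $n$, one for each term of the minimum.

\begin{theorem}\label{thm finite}
Let $M\leq n$, assume that $\theta_j=0$ for $j>M$, and define $\lambda_j$ by \eqref{saddle}.
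\begin{itemize}
\item[(a)] We have
\[
\bbE_n\bigl(\e^{\chi/8}\bigr)\leq\e^{12M},\qquad\text{where}\quad\chi=\sum_{j:\,\theta_j>0}\frac{(R_j-\lambda_j)^2}{R_j+\lambda_j}.
\]
\item[(b)] If $\Omega_M<\infty$, then $W\leq(2n/M)^2\e^{3\Omega_M}$ and $P(T=n)\geq\e^{-2\Omega_M}/(8nW)$.
\end{itemize}
\end{theorem}

Part (a) holds however small the positive number $P(T=n)$ may be. We draw the consequences before giving the proof. By Jensen's inequality, $\bbE_n(\chi)\leq96M$. Since $\sum j^2(R_j+\lambda_j)\leq2Mn$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{l1}
\bbE_n\sum_j|jR_j-w_j|\leq14M\sqrt n.
\end{equation}
Unconditioned Poisson variables have fluctuations of the same order when $w_j=n/M$ and $M\leq\sqrt n$. Similarly, $X=\sum|R_j-\lambda_j|$ satisfies $X^2\leq\chi\,(2\Lambda+X)$, so that $X\leq\chi+\sqrt{2\Lambda\chi}$. Thus \eqref{deviations} holds with $D=M$.

Next, $P^f(T=n)\leq\e W/n$ for $\sup|f_j|\leq1$, by Proposition \ref{prop basic} (a). So part (b) allows us to use Lemma \ref{lem transfer} with $\e^D=8\e W^2\e^{2\Omega_M}$. Altogether, in the setting of Theorem \ref{thm finite}, the bounds \eqref{deviations} hold with
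\begin{equation}\label{D}
D=\min\bigl\{M,\ \Omega_M+\log(4n/M)\bigr\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm main}]
Define $D$ by \eqref{D}. Then $MD=o(n)$, and $D=o(\Lambda)$ because $\Lambda\geq n/M$. Let $N=\sum_{j\leq M}jR_j$, so that $\bbE_n(n-N)=n\bbP_n(L_1>M)=o(n)$.

Given $N=m$, the vector $(R_j)_{j\leq M}$ follows the model of size $m$ with parameters $\theta_j1_{j\leq M}$. Let $w_j',\Lambda'$ be the quantities \eqref{saddle} for this model. If $m\geq n/2$, then \eqref{deviations} shows that the conditional expectations of
\[
\Bigl|\sum_{j\in S,\,j\leq M}(jR_j-w_j')\Bigr|\qquad\text{and}\qquad\Bigl|\sum_{j\leq M}R_j-\Lambda'\Bigr|
\]
are $o(n)$ and $o(\Lambda)$, uniformly in $m$ and $S$. By Proposition \ref{prop basic} (d), we have $\sum|w_j-w_j'|=n-m$ and $|\Lambda-\Lambda'|\leq(1-m/n)\Lambda$. The cycles longer than $M$ contain $n-m$ indices, and their number is at most $(n-m)/M\leq(1-m/n)\Lambda$. Finally, the event $N<n/2$ has vanishing probability, and $|\sum_{j\in S}(jR_j-w_j)|\leq n$ always. This gives \eqref{boltzmann}.
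\end{proof}

We turn to Theorem \ref{thm finite} (a). The plan is to move each configuration halfway towards $\lambda$, while keeping its total length. Only indices with $\theta_j>0$ are considered. Let $\caF$ be the set of vectors $x$ of nonnegative integers with $\sum jx_j=n$. Define functions $U_j,\phi_j$ on the nonnegative integers by $U_j(\lfloor\lambda_j\rfloor)=\phi_j(\lfloor\lambda_j\rfloor)=0$ and
\[
U_j(k)-U_j(k-1)=\log\frac k{\lambda_j},\qquad\phi_j(k)-\phi_j(k-1)=\frac{k-\lambda_j}{k+\lambda_j}.
\]
Let $G_j=U_j-\phi_j$. We write $U(x)=\sum U_j(x_j)$, and likewise for $\phi$ and $G$. The probability of $x\in\caF$ is proportional to $\e^{-U(x)}$.

The linear interpolation of $\phi_j$ is convex and 1-Lipschitz, so $\phi(\lambda)\leq M$. Since $\log q-\frac{q-1}{q+1}$ has the sign of $q-1$, the function $G_j$ is nonincreasing up to $\lfloor\lambda_j\rfloor$ and nondecreasing afterwards. In particular $G_j\geq0$. We also have $G_j(\lfloor\lambda_j\rfloor+1)\leq1/\lambda_j$.

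\begin{lemma}\label{lem rounding}
For each $x\in\caF$ there exists $y\in\caF$ such that
\[
\bigl\|y-\tfrac12(x+\lambda)\bigr\|_1\leq3M\qquad\text{and}\qquad G(y)\leq G(x)+M.
\]
\end{lemma}

The second step of the proof is the one-dimensional case of the Steinitz argument that Eisenbrand and Weismantel \cite{EW} use in integer programming.

\begin{proof}
Let $z=\frac12(x+\lambda)$. Put $\rho_j=1/\lambda_j$ if $x_j<\lambda_j$, and $\rho_j=0$ otherwise. Consider the affine function $\rho(\zeta)=\sum\rho_j(\zeta_j-\lfloor z_j\rfloor)$ on the polytope
\[
\Bigl\{\zeta:\ \lfloor z_j\rfloor\leq\zeta_j\leq\lceil z_j\rceil\text{ for all }j,\ \ \sum_jj\zeta_j=n\Bigr\}.
\]
The polytope contains $z$, and $\rho(z)\leq M$ because $z_j\leq\lambda_j$ when $\rho_j\neq0$. The minimum of $\rho$ is attained at a vertex, and a vertex has at most one noninteger coordinate. Rounding this coordinate down, we get an integer vector $z'$ with $z_j'\in\{\lfloor z_j\rfloor,\lceil z_j\rceil\}$ and
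\[
\|z'-z\|_1\leq M,\qquad\rho(z')\leq M,\qquad n-M<\sum_jjz_j'\leq n.
\]

Next, form a list that contains $|z_j'-x_j|$ copies of the number $j\,{\rm sign}(z_j'-x_j)$ for each $j$. Its sum lies in $(-M,0]$. Choose a maximal sublist with sum zero, possibly empty. Let $y$ be obtained from $x$ by moving $x_j$ one unit towards $z_j'$ for each copy of $\pm j$ in this sublist. Then $y\in\caF$, and $\|y-z'\|_1$ is the number of remaining entries.

Order the remaining entries as follows. When the current partial sum is positive, take a negative entry; one exists because the total is at most 0. Otherwise take a positive entry if there is one. If there is none, the partial sums decrease to the total. All partial sums, including the empty one, then lie in $(-M,M]$. They are distinct by maximality. Hence $\|y-z'\|_1<2M$, which gives the first claim.

If $x_j\geq\lambda_j$, then $\lfloor\lambda_j\rfloor\leq y_j\leq x_j$, so $G_j(y_j)\leq G_j(x_j)$. If $x_j<\lambda_j$, then $x_j\leq y_j\leq z_j'\leq\lfloor\lambda_j\rfloor+1$. The same inequality follows unless $y_j=z_j'=\lfloor\lambda_j\rfloor+1$, in which case $G_j(y_j)\leq\rho_j=\rho_j(z_j'-\lfloor z_j\rfloor)$. Summing over $j$, we get $G(y)\leq G(x)+\rho(z')$.
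\end{proof}

\begin{proof}[Proof of Theorem \ref{thm finite}]
(a) Choose $y=y(x)$ as in the lemma. Since $\phi$ is convex and 1-Lipschitz, $\phi(y)\leq\frac12\phi(x)+\frac72M$. Therefore
\[
U(y)\leq U(x)-\tfrac12\phi(x)+\tfrac92M.
\]
Every preimage $x$ of a given $y$ satisfies $\|x-(2y-\lambda)\|_1\leq6M$. We have $\sum_{k\in\mathbb Z}\e^{-|k-a|}\leq\frac{\e+1}{\e-1}<\e$ for all real $a$, so the number of preimages is at most
\[
\e^{6M}\sum_x\e^{-\|x-(2y-\lambda)\|_1}\leq\e^{7M}.
\]
It follows that
\begin{equation}\label{phi}
\sum_{x\in\caF}\e^{-U(x)+\phi(x)/2}\leq\e^{23M/2}\sum_{y\in\caF}\e^{-U(y)}.
\end{equation}
Comparing sums with integrals, we find
\[
\phi_j(k)\geq\frac{(k-\lambda_j)^2}{2(k+\lambda_j)}\quad\text{if }k\geq\lambda_j,\qquad
\phi_j(k)\geq\frac{(\lambda_j-k-1)_+^2}{4\lambda_j}\geq\frac{(k-\lambda_j)^2}{4\lambda_j}-\frac12\quad\text{if }k<\lambda_j.
\]
Thus $\chi\leq4\phi(R)+2M$, and (a) follows from \eqref{phi}.

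(b) Write $\Omega=\Omega_M$. There exists $s$ such that $|\log w_j-sj|\leq\Omega$ for all $j\leq M$. If $s\leq0$, then $W\leq\e^\Omega$, and $w_j\leq\e^{2\Omega}w_i$ for $i\leq j\leq M$. If $s>0$, then $w_i\geq\e^{-\Omega}$ for $i\leq M$. In that case we also have $n\geq\frac M2\e^{sM/2-\Omega}$, so that $W\leq\e^{sM+\Omega}\leq(2n/M)^2\e^{3\Omega}$. In both cases the bound on $W$ holds, and
\[
\sum_{j\geq i}w_j\leq n\,\e^{2\Omega}w_i\qquad(i\leq M).
\]
By Proposition \ref{prop basic} (b) and (a),
\[
\frac{\sigma^2}{4n}\leq\sum_{i=1}^MP(T=n-i)\sum_{j\geq i}w_j\leq n^2\e^{2\Omega}P(T=n).
\]
We conclude with $\sigma^2=\sum_{i\geq1}\sum_{j\geq i}w_j\geq\sum_{i\geq0}(n-iW)_+\geq n^2/2W$.
\end{proof}

The assumption on $L_1$ in Theorem \ref{thm main} can often be checked directly from the parameters.

\begin{proposition}\label{prop criterion}
Define $w_j$ with cutoff $n$. Assume that, for some $M$,
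\[
\sum_{j>M}w_j=o(n)\qquad\text{and}\qquad M(1+\Omega_M+\log W)=o(n).
\]
Then $\bbP_n(L_1\leq M)\to1$, and the Boltzmann law holds with cutoff $n$.
\end{proposition}

\begin{proof}
Note that $W\geq1$. Let $k=n/M$ and $\eta=\frac1n\sum_{j>M}w_j$. The sum $T_0=\sum_{j\leq M}jZ_j$ has mean $(1-\eta)n$ and variance $\sigma_0^2\leq n^2/k$. The event $T=T_0$ is independent of $T_0$ and has probability at least $\e^{-\eta k}$. We tilt $T_0$ so that its mean is $n$, and we use Proposition \ref{prop basic} (c) and Theorem \ref{thm finite} (b). This gives
\[
P(T=n)\geq\frac1n\exp\Bigl\{-\frac{\eta^2n^2}{2\sigma_0^2}-o(k)\Bigr\}.
\]
Fix $\eps>0$, and let $f_j=-vj1_{j\leq M}$ with $v=(\eps-\eta)n/\sigma_0^2$. For large $n$, \eqref{tilt} and Proposition \ref{prop basic} (a) give
\[
P\bigl(T=n,\,T_0\leq(1-\eps)n\bigr)\leq\e^{v(1-\eps)n}E(\e^{-vT_0})\,P^f(T=n)\leq\frac Wn\exp\Bigl\{-\frac{(\eps-\eta)^2n^2}{2\sigma_0^2}\Bigr\}.
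\]
The quotient of the two probabilities is at most $\exp\{-\frac12\eps(\eps-2\eta)k+o(k)\}$, which tends to 0. So $\bbP_n(L_1\leq M)\to1$, and Theorem \ref{thm main} applies. Passing from cutoff $M$ to cutoff $n$ changes $(w_j)$ by $2\eta n$ in $\ell^1$ and $\Lambda$ by a factor $1+O(\eta)$. This follows from Proposition \ref{prop basic} (d) and from $\sum_{j>M}\lambda_j\leq\eta k$.
\end{proof}

\section{Parameters with peaks}\label{sec peaks}

We now show that the Boltzmann law can fail completely at the edge of the range \eqref{range}. The parameters of the counterexample are positive and do not depend on $n$.

\begin{theorem}\label{thm peaks}
Let $\omega:\bbN\to(0,\infty)$ be nondecreasing and unbounded, with $\omega(j)\leq j$ and $\omega(2j)\leq2\omega(j)$. Let $\eps>0$. There exist parameters with $1\leq\theta_j\leq\e^{\omega(j)}$, and a sequence of pairs $(n,M)$ with $n\to\infty$, along which
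\begin{itemize}
\item[(a)] $M\omega(M)\asymp n$ and $\bbP_n(L_1\leq M)\to1$;
\item[(b)] for every choice of the cutoff in \eqref{saddle}, the total variation distance between the law of $L_1$ and $(w_j/n)$ exceeds $1-\eps$.
\end{itemize}
\end{theorem}

Here $\Omega_M\leq\omega(M)$. The choice $\omega(j)=j$ gives $M\asymp\sqrt n$, and $\omega(j)=j^\gamma$ gives $M\asymp n^{1/(1+\gamma)}$.

\begin{proof}
Fix an integer $q>\max\{3,12/\eps\}$, and let $A=3+\log q$ and $B=A(q+2)$. We start from $\theta_j\equiv1$ and add two peaks at each stage. Let $Q(z)=\sum_j(\theta_j-1)z^j/j$ be the polynomial that records the earlier stages. For a large integer $m$, put
\[
k=\Bigl\lfloor\frac{\omega(m)}B\Bigr\rfloor,\qquad d=\Bigl\lfloor\frac m{Bk}\Bigr\rfloor\geq1,\qquad u=2m-qd,\qquad M=u+d,\qquad n=kM.
\]
We take $m$ beyond the previous value of $n$, so that the earlier stages are not affected, and so large that $k\geq2Q(1)$. On the integer intervals $I_1=[m,m+d)$ and $I_2=[u,u+d)$ we set
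\[
\theta_j=1+jH_i/d\quad(j\in I_i),\qquad H_1=k\,\e^{Ak},\qquad H_2=\frac kq\,\e^{2Ak}.
\]
Since $m/d\leq2Bk$, we have $\log\theta_j\leq3Ak\leq\omega(j)$ on these intervals when $m$ is large. Moreover $n/M=k\asymp\omega(M)$.

Mark each cycle of length $j\in I_1\cup I_2$ independently with probability $1-1/\theta_j$. Let $a_i$ be the number of marked cycles with length in $I_i$. The probability of $(a_1,a_2)$ is proportional to
\begin{equation}\label{weight}
\frac{H_1^{a_1}H_2^{a_2}}{a_1!\,a_2!}\,E(g_{n-X}).
\end{equation}
Here $X$ is the sum of $a_1$ uniform elements of $I_1$ and $a_2$ uniform elements of $I_2$, all independent, and $g_x=[z^x]\,\e^{Q(z)}/(1-z)$. We have $1\leq g_x\leq\e^{Q(1)}$ for $x\geq0$, and $g_x=0$ for $x<0$.

The constraint $a_1m+a_2u\leq n$ can be written as
\[
(a_1+2a_2)u+a_1qd\leq2ku+2kd.
\]
Since $2kd<u$, it implies $a_1+2a_2\leq2k$. In the case of equality it also implies $a_1\leq2k/q$, that is, $a_2\geq(1-1/q)k$. The pair $(0,k)$ has weight at least $q^{-k}\e^{2Ak^2}$ in \eqref{weight}. The pairs with $a_1+2a_2<2k$ have total weight at most $\e^{Q(1)+2k+Ak(2k-1)}$. So equality holds with probability at least $1-\e^{Q(1)-k}\geq1-\e^{-k/2}$. In that case the unmarked cycles contain at most $n-ku=kd\leq M$ indices. This proves (a), and it also shows that
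\[
\bbP_n(L_1\in I_2)\geq1-1/q-o(1).
\]

Now consider \eqref{saddle} with any cutoff. If the cutoff is less than $u$, then $w_j=0$ on $I_2$. Otherwise, the inequality $\sum_{j\in I_1}w_j\leq n\leq2km$ forces $r<1$ and $r^{m+d}\leq2\e^{-Ak}$. We have
\[
2\geq\frac u{m+d}\geq2-\frac{(q+2)d}m\geq2-\frac1{Ak},
\]
so that $r^u\leq4\e^{1-2Ak}$. Hence $\frac1n\sum_{j\in I_2}w_j\leq(d+MH_2)r^u/n\leq4\e/q+o(1)$. Since $1+4\e<12$, we get (b) after discarding finitely many pairs.
\end{proof}

\section{Parameters with at most algebraic growth}\label{sec algebraic}

In this section and the next, the parameters are fixed and the cutoff is $n$. We write $V=\Lambda-n^2/\sigma^2$.

\begin{theorem}\label{thm algebraic}
Assume that $0<\theta_j\leq Cj^b$ for some $b>0$, and that $\theta_j\to\infty$.
\begin{itemize}
\item[(a)] $R_1,R_2,\dots$ converge weakly to independent Poisson variables with means $\theta_j/j$.
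\item[(b)] The Boltzmann law holds if $\theta_j/(\log j)^{3/2}\to\infty$. It also holds if $\theta_j$ is nondecreasing and $\theta_{2j}/\theta_j$ is bounded.
\item[(c)] If $\theta_j/(\log j)^2\to\infty$, then
\begin{equation}\label{gauss}
h_n\approx\frac{\e^\Lambda}{r^n\sqrt{2\pi\sigma^2}},\qquad\frac{K-\Lambda}{\sqrt V}\Rightarrow\mathcal N(0,1),\qquad\bbE_n(K)=\Lambda+o(\sqrt V),\qquad{\rm Var}_n(K)\approx V.
\end{equation}
\end{itemize}
\end{theorem}

For example, let $\theta_j$ be regularly varying with index $\gamma>0$, and let $\ell=\lceil1/\log(1/r)\rceil$. Karamata's Abelian theorem gives
\[
\Lambda\approx\Gamma(\gamma)\theta_\ell,\qquad n\approx\Gamma(\gamma+1)\ell\theta_\ell,\qquad\sigma^2\approx\Gamma(\gamma+2)\ell^2\theta_\ell.
\]
Part (b) then yields the Gamma limit of \cite{EU,DM} for $L_1/\ell$. Part (c) yields ${\rm Var}_n(K)\approx\Lambda/(\gamma+1)$, which answers for this model a question raised in \cite{PR}.

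None of the three lower bounds can be weakened.

\begin{theorem}\label{thm optimal}
There exist positive, polynomially bounded parameters with
\begin{itemize}
\item[(a)] $\theta_j\geq\tau$, for any given $\tau>0$, such that the Poisson limit fails;
\item[(b)] $\theta_j\geq(\log j)^{3/2}$, such that the Boltzmann law fails;
\item[(c)] $\theta_j\geq(\log j)^2$, such that the formula for $h_n$ in \eqref{gauss} fails.
\end{itemize}
\end{theorem}

Both proofs use a local limit theorem, Proposition \ref{prop local}, which is proved independently in the last section. Theorem \ref{thm algebraic} (a) is a labelled counterpart of a theorem of Bell \cite{Bell} on multisets.

\begin{proof}[Proof of Theorem \ref{thm algebraic}]
(a) Let $\theta_j'=\min\{\theta_j,b+1\}$. Let $u_n$ and $g_n$ be the normalizations for the parameters $\theta'$ and $\theta-\theta'$, so that $h_n=\sum_xu_xg_{n-x}$. The generating function of $u$ is $(1-z)^{-b-1}$ times the exponential of a polynomial, and therefore $u_x\approx cx^b$. All $u_x$ are positive, so $u_{x-1}\leq Cu_x$ and $\theta_x\leq Cu_x$. Using \eqref{h} and Proposition \ref{prop basic} (a) for the recursion, we get
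\[
h_{n-1}\leq Ch_n,\qquad ng_n=\sum_j(\theta_j-\theta_j')g_{n-j}\leq Ch_n.
\]
Thus $g_{n-x}=o(h_n)$ for every fixed $x$. With $u_{-1}=0$, we have $|h_n-h_{n-1}|\leq\sum_x|u_x-u_{x-1}|g_{n-x}$. This is $o(h_n)$ because $|u_x-u_{x-1}|=o(u_x)$, and (a) follows.

(b) Write $r=\e^{-t}$. We have $nt\to\infty$, since otherwise $n\geq c\sum_{j\leq n}\theta_j$ along a subsequence. The upper bound on the parameters gives $n\leq Ct^{-b-1}$. So $\ell=\lceil1/t\rceil$ satisfies $\ell=o(n)$ and $\log\ell\asymp\log n$. Put
\[
I=[\ell,2\ell),\qquad\tau=\min_{j\in I}\theta_j,\qquad\beta=\frac\tau{4\e^3\ell}.
\]
For large $n$ we have $\lambda_j\geq2\beta$ on $I$, and $n\geq c\tau\ell$.

In the nondecreasing case, $\theta_n\leq(n/\ell)^C\theta_\ell$ and $\theta_\ell=\tau\leq Cn/\ell$. Hence $\Omega_n$ and $\log W$ are $O(\log(n/\ell))$. For $M=\lceil\sqrt{n\ell}\rceil$ we have $\sum_{j>M}w_j\leq n\theta_n\e^{-\sqrt{n/\ell}}=o(n)$, and Proposition \ref{prop criterion} applies.

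Now assume that $\theta_j/(\log j)^{3/2}\to\infty$, so that $\tau\gg(\log n)^{3/2}$. Let $M=\lceil(b+5)\ell\log n\rceil$. Then $M=o(n)$ and
\begin{equation}\label{tail}
\sum_{j>M}j^2\lambda_j=O(n^{-3}).
\end{equation}
Split $T=T_0+T_1$ into independent sums, built from the means $\beta1_I$ and $\lambda-\beta1_I$. Their expectations and variances satisfy $\mu_0\asymp\tau\ell\gg M$ and $\sigma_1^2\geq\sigma_0^2\asymp\tau\ell^2$.

Proposition \ref{prop local} (a), with $2\ell$ in place of $M$, applies uniformly to all means that are supported on $I$ and are at least $\beta/\e$ there. If $\sup|f_j|\leq1$, then under $P^f$ the sum $T$ has an independent summand built from the means $(\beta/\e)1_I$. So
\[
P^f(T=n)\leq C/\sigma_0.
\]
Given an integer $x\in(\mu_0,\mu_0+M]$, tilt $T_0$ so that its mean is $x$. The variance is then at most $2\ell x\leq C\sigma_0^2$. Propositions \ref{prop local} (a) and \ref{prop basic} (c) give
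\[
P(T_0=x)\geq\frac c{\sigma_0}\,\e^{-M^2/2\sigma_0^2}.
\]
By Proposition \ref{prop basic} (b) and \eqref{tail}, we have $P(\mu_1-M\leq T_1<\mu_1)\geq\sigma_0^2/5n^2$ for large $n$. Since $\mu_0+\mu_1=n$, the product of the last two lower bounds is a lower bound for $P(T=n)$. Using $2\log(M/\sigma_0)\leq M^2/\sigma_0^2$, we see that Lemma \ref{lem transfer} applies with
\[
D=C+2\log\frac nM+\frac{2M^2}{\sigma_0^2}.
\]
We have $MD=o(n)$, because
\[
\frac{M^3}{n\sigma_0^2}\leq C\,\frac{(\log n)^3}{\tau^2}\to0.
\]
The first bound in \eqref{deviations} is therefore $o(n)$. The case $S=\{1,\dots,M\}$, together with \eqref{tail}, shows that the lengths $j>M$ contribute $o(n)$ as well. The second bound is $o(\Lambda)$, since $\Lambda\geq n/2M$. This proves (b).

(c) We keep $I$, $\beta$ and the last choice of $M$. Now $\beta\ell^3/M^2\asymp\tau/(\log n)^2\to\infty$ and $\beta\ell/\log M\to\infty$. In view of \eqref{tail}, both parts of Proposition \ref{prop local} apply to $T$. Together with \eqref{h}, they give \eqref{gauss}.
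\end{proof}

\begin{proof}[Proof of Theorem \ref{thm optimal}]
Consider positive parameters that satisfy the stated lower bound, with equality for all large $j$. For every large $m$, we raise one or two parameters in $[m,2m]$ so that the claim fails by a fixed margin at some $n\geq m$. Parameters with $j>n$ affect neither $\bbP_n$ nor \eqref{saddle}. We can therefore repeat this step indefinitely.

(a) Before the change, $h_m=O(m^{\tau-1})$. If we set $\theta_m=m^{\tau+1}$, the cyclic permutations contribute $m^\tau$ to $h_m$. So $\bbP_m(R_1=0)\to1$.

For the other two parts, let $\kappa\in\{\frac32,2\}$ be the exponent of the logarithm. Put $t=11(\log m)/m$ and $\mu_0=\sum_{j\geq1}\theta_j\e^{-tj}$. Let $T_0$ be the sum built from the means $\theta_j\e^{-tj}/j$, $j\leq n$, before the change. Since $n\geq m$, its expectation is $\mu_0+o(1)$. Writing $\sigma_0^2$ for its variance, we have
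\[
\mu_0\approx(\log m)^\kappa/t,\qquad\sigma_0^2\approx(\log m)^\kappa/t^2.
\]
These asymptotics remain valid under $P^v$ when $v=o(t)$. Proposition \ref{prop local} (a) applies to all these measures, with $\ell=\lceil1/t\rceil$, $I=[\ell,2\ell)$, $\beta\asymp(\log m)^\kappa/\ell$ and $M=\lceil\ell\sqrt{\log m}\rceil$.

(c) Let $n=m+\lceil\mu_0\rceil$, and raise $\theta_m$ so that $r=\e^{-t}$ solves \eqref{saddle}. Then $\theta_m=O(m^{12})$, and $T=T_0+ma$ where $a$ is an independent Poisson variable with mean $1+o(1)$. Since $m\approx11\sigma_0$, we get
\[
\sqrt{2\pi}\,\sigma P(T=n)\geq\sqrt{2\pi}\,\sigma P(a=1)P(T_0=\lceil\mu_0\rceil)\geq11/\e-o(1).
\]
By \eqref{h}, the formula for $h_n$ would require the left side to tend to 1.

(b) Let $k=\lfloor\sqrt{\log m}\rfloor$. Then $\mu_0\approx km/11$, $m^2/\sigma_0^2\approx121k$ and $m/\sigma_0^2=o(t)$. For $|v|\leq m/\sigma_0^2$, the sum in \eqref{tilt v} is therefore $(1+o(1))v^2\sigma_0^2/2$. Let $x_0=\lfloor\mu_0-m/4\rfloor$. We use \eqref{tilt v} first with the value $v\approx-m/4\sigma_0^2$ that moves the mean to $x_0$, and then with $v=\pm3m/8\sigma_0^2$. Since $\frac{121}2\cdot\frac1{16}<4$ and $\frac{121}2\cdot\frac9{64}>8$, we obtain for large $m$
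\begin{equation}\label{background}
P(T_0=x_0)\geq\frac{\e^{-4k}}{\sigma_0},\qquad P(T_0=x)\leq\frac{\e^{-8k}}{\sigma_0}\quad\text{if }|x-\mu_0|\geq\tfrac38m-k-1.
\end{equation}

Let $\Delta=\lfloor m/4k\rfloor$, $u=2m-\Delta$ and $n=ku+x_0$. Add $2km\,\e^{tm}$ to $\theta_m$ and $\frac14ku\,\e^{tu}$ to $\theta_u$; both new parameters satisfy $\theta_j\leq j^{24}$. The model is obtained by conditioning on $T_0+ma_1+ua_2=n$, where $a_1,a_2$ are independent Poisson variables with means $2k$ and $k/4$. On this event,
\[
\mu_0-T_0\equiv\mu_0-x_0+(k-a_2)\Delta\pmod m.
\]
If $a_2\leq k/2$, the right side lies in $[\frac38m-k,\frac12m+1]$, so the second bound in \eqref{background} applies. On the other hand, $P(a_1=0,a_2=k)\geq\e^{-9k/4}4^{-k}\geq\e^{-3.7k}$, and this pair corresponds to $T_0=x_0$. The conditional probability that $a_2\leq k/2$ is thus at most $\e^{-0.3k}$. Consequently,
\[
\bbP_n(L_1=u)\geq(1-o(1))\frac{ku}{2n}=\frac{11}{23}-o(1).
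\]
The expectation of $T_0+ma_1+ua_2$ exceeds $n$, so the solution of \eqref{saddle} satisfies $r\leq\e^{-t}$. Hence $w_u/n\leq\frac14+o(1)$, and the Boltzmann law fails.
\end{proof}

\section{Parameters with sub-exponential growth or super-exponential decay}\label{sec stretched}

In these two regimes the asymptotic behavior of $\log\theta_j$ is all that we need. The limit of $L_1$ below was found in \cite{EU} for a special sequence with $\gamma<1$, and in \cite{BUV} for $\theta_j=\e^{-j^\gamma}$ with $\gamma>1$.

\begin{theorem}
Let $\gamma>0$, $\gamma\neq1$, and let $\varsigma$ be the sign of $1-\gamma$. Assume that $\theta_j>0$ and $\log\theta_j\approx\varsigma j^\gamma$, and put $J=(\log n/|1-\gamma|)^{1/\gamma}$.
\begin{itemize}
\item[(a)] The Boltzmann law holds, and $L_1/J\Rightarrow1$.
\item[(b)] The statements \eqref{gauss} hold, and $\bbE_n(K)\approx n/J$.
\item[(c)] For fixed $j$ we have $\bbE_n(R_j)\approx\theta_jr^j/j$, where $\log r\approx-\varsigma\gamma J^{\gamma-1}$. If $\gamma<1$, then $R_1,R_2,\dots$ converge weakly to independent Poisson variables with means $\theta_j/j$.
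\end{itemize}
\end{theorem}

\begin{proof}
For $x>0$ let $r_x=\exp\{-\varsigma\gamma(xJ)^{\gamma-1}\}$, which is increasing in $x$. Writing $j=yJ$, we have uniformly in $j$ and $x$
\[
\log(\theta_jr_x^j)=J^\gamma\bigl[g_x(y)+o(1+y^\gamma)\bigr],\qquad g_x(y)=\varsigma(y^\gamma-\gamma x^{\gamma-1}y).
\]
The function $g_x$ is strictly concave, with maximum $|1-\gamma|x^\gamma$ at $y=x$. For large $y$ it is less than $-cy^{\max\{1,\gamma\}}$, locally uniformly in $x$. Hence $\sum_{j\leq n}\theta_jr_x^j=n^{x^\gamma+o(1)}$, and so $r=r_x$ with $x\to1$.

Let $M=\lceil CJ\rceil$ with $C$ large. The same expression shows that for each $\eps>0$ there is $\delta>0$ such that, for large $n$,
\[
\sum_{|j-J|>\eps J}w_j\leq n^{1-\delta},\qquad\sum_{j>M}j^2\lambda_j\leq1,\qquad\lambda_{\lfloor J\rfloor},\ \lambda_{\lfloor J\rfloor+1}\geq\sqrt n.
\]
In particular $\Lambda\approx n/J$. Since $\Omega_M=O(\log n)$ and $W\leq n$, Proposition \ref{prop criterion} gives (a). Proposition \ref{prop local} applies with $\ell=2$ and $\beta=\sqrt n$, and it gives (b). Together with \eqref{h}, it also gives $h_{n-j}/h_n\approx r^j$ for fixed $j$. This implies (c), because $\bbE_n(R_j)=\theta_jh_{n-j}/(jh_n)$ by \cite[Proposition 2.1]{EU}, and because $r\to1$ when $\gamma<1$.
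\end{proof}

\section{Uniform local limit estimates}\label{sec local}

It remains to prove the local limit theorem. As in \cite{FG}, we use Fourier inversion. We rely on an inequality of Freiman and Pitman \cite{FP}: for any set $I$ of $\ell\geq2$ consecutive positive integers,
\begin{equation}\label{FP}
\sum_{j\in I}(1-\cos ju)\geq c\,\ell\min\{1,\ell^2u^2\}\qquad(|u|\leq\pi).
\end{equation}
A pointwise bound on the characteristic function is too weak for our purpose. We also use the fact that its secondary peaks are no wider than the peak at the origin, up to a constant.

\begin{proposition}\label{prop local}
Consider a sequence of finitely supported means $(\lambda_j)$. Assume that $\lambda_j\geq\beta$ on a set $I\subset\{1,\dots,M\}$ of $\ell\geq2$ consecutive integers, and that along the sequence
\[
\frac{\beta\ell^3}{M^2}\to\infty,\qquad\frac{\beta\ell}{\log M}\to\infty,\qquad\sum_{j>M}j^2\lambda_j=o(\sigma^2).
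\]
\begin{itemize}
\item[(a)] We have $\sup_{x\in\mathbb Z}\bigl|\sqrt{2\pi}\,\sigma P(T=x)-\e^{-(x-\mu)^2/2\sigma^2}\bigr|\to0$.
\item[(b)] Assume in addition that $\mu=n$ is an integer and that $\sum_{j>M}j^2\lambda_j=O(1)$. Then $V=\Lambda-n^2/\sigma^2\to\infty$. Conditionally on $T=n$, the variable $(\sum Z_j-\Lambda)/\sqrt V$ converges to $\mathcal N(0,1)$, weakly and with its first two moments.
\end{itemize}
\end{proposition}

\begin{proof}
We have $|E(\e^{\ii uT})|=\e^{-\psi(u)}$, where
\[
\psi(u)=\sum_j\lambda_j(1-\cos ju)=\frac12\sum_j\lambda_j|\e^{\ii ju}-1|^2.
\]
The terms $j\leq M$ give
\begin{equation}\label{major}
\psi(u)\geq c\sigma^2u^2\qquad(|u|\leq\pi/M).
\end{equation}
For $1\leq k<M$, let $u_k$ minimize $\psi$ on $[k\pi/M,(k+1)\pi/M]$. The function $\sqrt\psi$ is even and subadditive, so $\psi(u-u_k)\leq4\psi(u)$ on this interval. By \eqref{major}, we have there
\[
\psi(u)\geq\tfrac12\psi(u_k)+c\sigma^2(u-u_k)^2.
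\]
By \eqref{FP}, $\psi(u_k)\geq c\min\{\beta\ell,\beta\ell^3k^2/M^2\}$. Integrating over each interval, we get
\begin{equation}\label{minor}
\sigma\int_{\pi/M}^\pi\e^{-\psi(u)/2}\,\dd u\leq CM\e^{-c\beta\ell}+C\sum_{k\geq1}\e^{-c\beta\ell^3k^2/M^2}\to0.
\end{equation}
Since $\sigma^2\geq\beta\ell^3/3$, we have $M=o(\sigma)$. A Taylor expansion then shows that $E(\e^{\ii y(T-\mu)/\sigma})\to\e^{-y^2/2}$ for every $y$. By \eqref{major} and \eqref{minor}, the difference tends to 0 in $L^1([-\pi\sigma,\pi\sigma])$. Fourier inversion gives (a).

For (b), let $\alpha=n/\sigma^2\leq1$. Then
\[
V=\sum_j\lambda_j(1-\alpha j)^2\geq\beta\sum_{j\in I}(1-\alpha j)^2\geq\beta\alpha^2\ell^3/16,
\]
so that $\alpha M=o(\sqrt V)$. When $\alpha M\leq\frac12$ we also have $V\geq\beta\ell/4$. It follows that $V\to\infty$. The numbers $\xi_j=(1-\alpha j)/\sqrt V$ therefore satisfy
\begin{equation}\label{xi}
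\sum_j\lambda_j\xi_j^2=1,\qquad\sum_jj\lambda_j\xi_j=0,\qquad\max_{j\leq M}|\xi_j|\to0,\qquad\sum_{j>M}\lambda_j\xi_j^2\to0.
\end{equation}
On the event $T=n$, the variable in (b) equals $Y=\sum\xi_j(Z_j-\lambda_j)$. For fixed $y$ and $s$, \eqref{xi} gives
\[
E\bigl(\e^{\ii y(T-n)/\sigma+\ii sY}\bigr)\to\e^{-(y^2+s^2)/2}.
\]
From $|\e^{\ii ju}-1|^2\leq2|\e^{\ii(ju+s\xi_j)}-1|^2+2s^2\xi_j^2$ we get $|E(\e^{\ii uT+\ii sY})|\leq\e^{s^2/2-\psi(u)/2}$. So we can integrate over $u$ as before, and $\sqrt{2\pi}\,\sigma E(\e^{\ii sY};T=n)\to\e^{-s^2/2}$. This proves weak convergence.

Finally,
\[
E(Y^2\e^{\ii uT})=E(\e^{\ii uT})\Bigl[\sum_j\lambda_j\xi_j^2\e^{\ii ju}+\Bigl(\sum_j\lambda_j\xi_j(\e^{\ii ju}-1)\Bigr)^2\Bigr].
\]
By the Cauchy--Schwarz inequality, the bracket has modulus at most $1+2\psi(u)\leq C\e^{\psi(u)/2}$. For $u=y/\sigma$, the first sum tends to 1 by \eqref{xi}. In the second sum we may replace $\e^{\ii ju}-1$ by $\e^{\ii ju}-1-\ii ju$, so its square is bounded in modulus by $\sum\lambda_j|\e^{\ii ju}-1-\ii ju|^2\to0$. Integrating once more, we get $E(Y^2\mid T=n)\to1$. The first moment then converges by uniform integrability.
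\end{proof}

\end{document}
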